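\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{slashed}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\slashed{D}}
\newcommand{\dd}{\mathop{}\!\mathrm{d}}
\newcommand{\Max}{\mathsf{M}}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\ind}{ind}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rmk}{Remark}[section]

\title[Infinitely many solutions of a super-Liouville equation]{Infinitely many solutions of a super-Liouville equation\\ on every closed spin surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the super-Liouville equation studied by Jevnikar, Malchiodi and Wu has infinitely many non-trivial solutions for every genus, every spin structure and every positive coupling constant. The solutions are of min-max type. The first one has least energy, and the energy of the $k$-th one grows linearly in $k$. We also determine exactly which negative coupling constants admit a non-trivial solution.
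\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a closed, connected, oriented surface of genus $\gamma$ and let $h\in C^\infty(M)$. The conformal metric $e^{2u}g$ has Gaussian curvature $-h$ exactly when $u$ solves the Liouville equation
\begin{equation}\label{eq:L}
\Delta_g u=he^{2u}+K_g,
\end{equation}
that is, when $u$ is a critical point of
\[
F(u):=\int_M\big(|\nabla u|^2+2K_gu+he^{2u}\big)\dd v_g .
\]
If $\gamma>1$ and $0\not\equiv h\ge0$, there is exactly one solution \cite{Be,KW}, which we call $u_*$.

Equation \eqref{eq:L} also governs Liouville field theory, whose supersymmetric version \cite{Po} couples $u$ to a spinor $\psi$. The analytic study of the coupled system began with Jost, Wang and Zhou \cite{JWZ}. Fix a spin structure, with Dirac operator $\D_g$, and a constant $\rho$. We consider the functional
\[
J_\rho(u,\psi):=F(u)+2\int_M\big\langle(\D_g-\rho e^u)\psi,\psi\big\rangle\dd v_g ,
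\]
whose critical points solve the \emph{super-Liouville equations}
\begin{equation}\label{EL}\tag{EL}
\begin{cases}
\Delta_g u=he^{2u}+K_g-\rho e^u|\psi|^2,\\
\D_g\psi=\rho e^u\psi .
\end{cases}
\end{equation}
A solution is \emph{non-trivial} if $\psi\not\equiv0$. Its \emph{energy} is $J_\rho(u,\psi)=F(u)$. The group $\Sp(1)$ of unit quaternions acts on spinors and preserves \eqref{EL}, so solutions should be counted by orbits.

\medskip

\textbf{Normalization of the metric.}
System \eqref{EL} is conformally covariant, and a conformal change of $g$ alters $J_\rho$ by an additive constant. We therefore assume that $g$ has constant curvature $K\in\{1,0,-1\}$, and we write $V$ for its area. We denote by
\[
0<\lambda_1(u)\le\lambda_2(u)\le\cdots
\]
the positive Dirac eigenvalues of $e^{2u}g$, repeated according to their \emph{quaternionic} multiplicity, which is a quarter of the real one.

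\medskip

Jevnikar, Malchiodi and Wu \cite{JMW} found a non-trivial solution for $h\equiv1$ and $\rho>0$ under three assumptions: $\gamma>1$, there are no harmonic spinors, and $\rho$ is not an eigenvalue of $\D_g$. Han, Wu and Zhou \cite{HWZ} treated surfaces with boundary. They also stated an extension to closed surfaces with $\gamma>1$ and $h>0$, for $\rho>0$ outside the spectrum of $e^{-u_*}\D_g$. Each of these results gives one orbit of solutions, and we know of no stronger existence theorem for \eqref{EL} in higher genus. For the related super sinh-Gordon system, harmonic spinors are allowed and two solutions are known when $\rho$ is not an eigenvalue \cite{JMWsinh}.

Our main theorem removes all three assumptions and gives infinitely many orbits. We require only that
\begin{equation}\label{H}\tag{H}
h\ge0,\qquad h\not\equiv0,\qquad h\text{ is constant if }\gamma=0,
\end{equation}
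which is always true in the case $h\equiv1$ of \cite{JMW}.

\begin{thm}\label{thm:main}
Let $M$ be a closed Riemann surface of any genus, with any spin structure. Assume \eqref{H} and let $\rho>0$. Put $k_0=1$ if $\gamma\le1$, and $k_0=\min\{k:\lambda_k(u_*)>\rho\}$ if $\gamma>1$. Then \eqref{EL} has smooth non-trivial solutions $(u_k,\psi_k)$, $k\ge k_0$, in pairwise distinct $\Sp(1)$-orbits, whose energies $c_k$ have the following properties.
\begin{enumerate}
\item[(i)] The sequence $(c_k)$ is non-decreasing and tends to $+\infty$.
\item[(ii)] $c_k\le\inf\{F(w): w\in C^\infty(M),\ \lambda_k(w)\le\rho\}$. Equality holds for $k=k_0$, and $c_{k_0}$ is the least energy of a non-trivial solution.
\item[(iii)] There is an absolute constant $\theta>0$ such that
\[
\theta\min_Mh\le\liminf_{k\to\infty}\frac{\rho^2c_k}{k}\le\limsup_{k\to\infty}\frac{\rho^2c_k}{k}\le8\pi\min_Mh .
\]
\end{enumerate}
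\end{thm}

\begin{rmk}
Let $h\equiv1$. By (iii), at least $(1+o(1))\rho^2\Lambda/8\pi$ orbits have energy at most $\Lambda$, as $\Lambda\to\infty$. Moreover $F(u)$ depends only on the isometry class of $e^{2u}g$, so infinitely many of the metrics $e^{2u_k}g$ are pairwise non-isometric. (On a torus with constant $h$, plane waves already give an explicit infinite family.) We do not know whether $c_k/k$ converges.
\end{rmk}

The last condition in \eqref{H} cannot be dropped: by Lemma \ref{lem:KW} there is no solution on the sphere for $h=2+x_3$. The sign of $\rho$ matters as well. For $\rho=0$ the system decouples, and for $\rho<0$ there is an exact threshold.

\begin{thm}\label{thm:neg}
Assume \eqref{H} and let $\rho<0$. Then \eqref{EL} has a non-trivial solution if and only if $\gamma>1$ and $|\rho|>\lambda_1(u_*)$.
\end{thm}

Under \eqref{H}, existence is thus decided for every real $\rho$. The method also applies to sign-changing coefficients on the torus, a case proposed in \cite{JMW}, although there it only reaches large $\rho$.

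\begin{thm}\label{thm:torus}
Let $\gamma=1$ and let $h\in C^\infty(M)$ be arbitrary. If $\int_Mh\dd v_g\le0$, then \eqref{EL} has no non-trivial solution for any $\rho>0$. If $\int_Mh\dd v_g>0$, there is $C=C(M,g,h)>0$ such that \eqref{EL} has at least $k$ orbits of non-trivial solutions whenever $\rho>C\lambda_k(0)$.
\end{thm}

We do not treat the sphere with $h<0$, for which we refer to \cite{JMWsphere,HZ}.

\medskip

The functional $J_\rho$ is strongly indefinite. In \cite{JMW} this is handled by a Nehari manifold of infinite codimension. We instead invert the Dirac operator of the unknown metric $e^{2u}g$ on the complement of its kernel. The second equation in \eqref{EL} then becomes an eigenvalue problem for a compact operator, and a constraint of finite codimension is enough. Dual formulations of Dirac equations were used by Ammann \cite{Am} and Isobe \cite{Is}. Our operator is of Birman--Schwinger type; see \cite{Ma} for the use of this principle in conformal Dirac eigenvalue problems, and \cite{QW} for the continuity of weighted Dirac spectra. Equivariant index theory was applied to the conformal Dirac--Einstein system in \cite{MM}. On the sphere we use a balancing condition, as in \cite{CY,JMWsphere}. The lower bound in (iii) combines Hedberg's pointwise argument \cite{He} with the thresholding of coefficients used for nonlinear widths \cite{DKLT}.

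Section 2 collects the background and introduces the compact operator. In Section 3 we construct the constraint and prove the Palais--Smale condition. In Section 4 we estimate the min-max levels and prove Theorem \ref{thm:main}. The other two theorems are proved in Section 5.

\section{Preliminaries}

Integrals over $M$ are taken with respect to $\dd v_g$. We write $\|\cdot\|_p$ for the $L^p$ norm, $(\cdot,\cdot)$ for the real $L^2$ pairing, and $\D=\D_g$. Condition \eqref{H} is assumed unless we say otherwise.

\subsection{Spinors and the Dirac operator}
We use the following standard facts, see \cite{Gi,LM}. The spinor bundle $S$ has real rank four. It has a quaternionic structure, through which $\Sp(1)$ acts by pointwise isometries commuting with $\D$. Clifford multiplication by the volume element $\omega$ is a pointwise isometry which anticommutes with $\D$. Under the usual isometric identification of spinor bundles,
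\begin{equation}\label{eq:conf}
\D_{e^{2w}g}\big(e^{-w/2}\psi\big)=e^{-3w/2}\D\psi .
\end{equation}
Hence the Dirac eigenvalues of $e^{2w}g$ are those of the problem $\D\psi=\lambda e^w\psi$. For smooth $w$, Weyl's law reads
\begin{equation}\label{eq:weyl}
\lim_{k\to\infty}\frac{\lambda_k(w)^2}{k}\int_Me^{2w}=8\pi ,
\end{equation}
and the zero set of an eigenspinor has measure zero \cite{Ba}.

The Green operator $G$ vanishes on $\ker\D$ and inverts $\D$ on $(\ker\D)^\perp$. It is symmetric, and bounded from $L^p$ to $W^{1,p}$ for $1<p<\infty$. In particular it is bounded from $L^{4/3}$ to $L^4$ and compact from $L^{3/2}$ to $L^3$.

\subsection{Moser--Trudinger inequalities and the scalar functional}
For $u\in H^1(M)$ let $\bar u$ be its average, and put
\[
A(u):=\int_Me^{2u},\qquad B(u):=\int_Mhe^{2u},\qquad u_h:=\frac{\int_Mhu}{\int_Mh}.
\]
The Moser--Trudinger, Jensen and Poincar\'e inequalities give
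\begin{equation}\label{eq:MT}
\log A(u)\le2\bar u+C\|\nabla u\|_2^2+C,\qquad B(u)\ge e^{2u_h}\int_Mh,\qquad|u_h-\bar u|\le C\|\nabla u\|_2 .
\end{equation}
For $1\le p<\infty$ the map $u\mapsto e^u$ is smooth from $H^1$ to $L^p$, and it turns weak convergence into strong convergence \cite{Au2}.

A weak solution $(u,\psi)\in H^1\times W^{1,3/2}$ of \eqref{EL} is smooth, whatever the sign of $h$. Indeed $\psi\in L^6$, so $\D\psi\in L^5$ and $\psi$ is H\"older continuous. Then $\Delta u\in L^p$ for all $p<\infty$, and Schauder estimates apply.

If $\gamma>1$, the last two inequalities in \eqref{eq:MT} show that $F$ is coercive on $H^1$ and that
\begin{equation}\label{eq:Fcoer}
F(u)\ge\tfrac14\|\nabla u\|_2^2+\tfrac12B(u)-C .
\end{equation}
Since $F$ is strictly convex, its minimizer $u_*$ is its only critical point, and every minimizing sequence converges weakly to $u_*$. We set
\[
c_*:=F(u_*)\ \text{ if }\gamma>1,\qquad c_*:=-\infty\ \text{ if }\gamma\le1 .
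\]

If $\gamma=0$, we view $M$ as the unit sphere in $\R^3$ and call $u$ \emph{balanced} if $\int_Mx\,e^{2u}=0$. Aubin's inequality \cite{Au1} implies that balanced functions satisfy
\begin{equation}\label{eq:Aubin}
4\pi\log A(u)\le\int_M\Big(\tfrac34|\nabla u|^2+2u\Big)+C .
\end{equation}
For a M\"obius map $\Phi$ define $u_\Phi$ by $e^{2u_\Phi}g=\Phi^*(e^{2u}g)$. Passing from $u$ to $u_\Phi$ preserves $\int_M(|\nabla u|^2+2u)$, see \cite{On,CY}, as well as the area and the Dirac eigenvalues. For each smooth $u$, some $u_\Phi$ is balanced \cite{Her}.

The next identity, of Kazdan--Warner type, is known \cite{JMWsphere,HZ}. We include the short proof.

\begin{lemma}\label{lem:KW}
Let $\gamma=0$, let $h$ be any smooth function, and let $(u,\psi)$ solve \eqref{EL}. If $a\in\R^3$ and $X=\nabla(a\cdot x)$, then $\int_MX(h)e^{2u}=0$.
\end{lemma}

\begin{proof}
The flow $\Phi_t$ of $X$ consists of M\"obius maps. Put $u_t=u_{\Phi_t}$ and $\dot u=\partial_tu_t|_{t=0}$. Lifting the flow to spinors and using \eqref{eq:conf}, we get a smooth family $\psi_t$ with $\psi_0=\psi$ and $\D\psi_t=\rho e^{u_t}\psi_t$. Differentiating at $t=0$ and pairing with $\psi$ gives $\rho\int_M\dot u\,e^u|\psi|^2=0$. The first equation in \eqref{EL} then yields $\dd F(u)[\dot u]=0$. The claim follows because $F(u_t)-\int_M(h\circ\Phi_{-t})e^{2u}$ does not depend on $t$.
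\end{proof}

\subsection{The weighted Green operator}
For $u\in H^1(M)$ let $\Pi_u$ be the orthogonal projection of $L^2(S)$ onto $(e^{u/2}\ker\D)^\perp$, and define
\[
T_u:=\Pi_u\,e^{u/2}\,G\,e^{u/2}\,\Pi_u\colon L^2(S)\to L^2(S).
\]
Then $T_{u+t}=e^tT_u$ for constants $t$. If $\chi=e^{u/2}\Pi_u\xi$, then $\chi\perp\ker\D$, and
\begin{equation}\label{eq:chi}
(T_u\xi,\xi)=(G\chi,\chi),\qquad \D G\chi=\chi,\qquad\|\chi\|_{4/3}\le A(u)^{1/4}\|\xi\|_2 .
\end{equation}
Suppose that $\xi=\Pi_u\xi$, that $w\in H^1$, and that $u-w$ is bounded above. Then $\xi'=e^{(u-w)/2}\xi$ satisfies $\xi'=\Pi_w\xi'$ and gives the same $\chi$. Thus
\begin{equation}\label{eq:change}
(T_w\xi',\xi')=(T_u\xi,\xi).
\end{equation}

\begin{lemma}\label{lem:T}
\begin{enumerate}
\item[(a)] The operator $T_u$ is compact and self-adjoint, and depends smoothly on $u\in H^1$ in the operator norm. If $u_n\rightharpoonup u$ in $H^1$, then $T_{u_n}\to T_u$ in norm, and $\|\dd T_{u_n}[v]\|\le C\|v\|_{12}$ with $C$ independent of $n$ and $v$.
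\item[(b)] Let $\lambda\ne0$. Then $T_u\xi=\lambda^{-1}\xi$ if and only if $\psi=e^{-u/2}\xi$ lies in $W^{1,3/2}$ and solves $\D\psi=\lambda e^u\psi$. In that case
\begin{equation}\label{eq:dT}
(\dd T_u[v]\xi,\xi)=\lambda^{-1}\int_Mv|\xi|^2\qquad\text{for all }v\in H^1(M).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Multiplication by $m\in L^6(M)$ maps $L^2$ to $L^{3/2}$ and $L^3$ to $L^2$. So $mGm$ is a compact self-adjoint operator on $L^2$, and it is a bounded quadratic function of $m$. Let $\mathcal O\subset L^6$ be the open set of those $m$ for which multiplication by $m$ is injective on $\ker\D$. On $\mathcal O$ the projection onto $(m\ker\D)^\perp$ depends smoothly on $m$, as one sees by inverting a Gram matrix. Hence $T_u=\mathcal T(e^{u/2})$ for a smooth map $\mathcal T$ on $\mathcal O$. If $u_n\rightharpoonup u$, then $e^{u_n/2}\to e^{u/2}\in\mathcal O$ in $L^{12}$. The remaining claims follow, since $\dd T_{u_n}[v]=\frac12\dd\mathcal T(e^{u_n/2})[ve^{u_n/2}]$.

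(b) If $\xi=\lambda T_u\xi$, then $\xi=\Pi_u\xi$, so $e^u\psi\perp\ker\D$ and $\psi-\lambda G(e^u\psi)\in\ker\D$. Therefore $\psi\in W^{1,3/2}$ and $\D\psi=\lambda e^u\psi$. Conversely, this equation implies the same two relations, and they give $\xi=\Pi_u\xi=\lambda T_u\xi$.

For smooth $v$, \eqref{eq:change} shows that $(T_{u+tv}e^{-tv/2}\xi,e^{-tv/2}\xi)$ is independent of $t$. Differentiating at $t=0$ gives \eqref{eq:dT}. The general case follows by density, as $|\xi|^2=e^u|\psi|^2\in L^2$.
\end{proof}

If $T_u\xi=0$, then $G\chi\in\ker\D$, so $\chi=0$. Thus $\ker T_u=e^{u/2}\ker\D$ is finite-dimensional. Since $T_u$ anticommutes with $\omega$ and commutes with $\Sp(1)$, it has infinitely many positive eigenvalues, with multiplicities divisible by four. We list them in non-increasing order with real multiplicity, and number an orthonormal system of eigenvectors accordingly. For smooth $u$, the $4k$-th eigenvalue is $1/\lambda_k(u)$ by Lemma \ref{lem:T}(b). We take this as the definition of $\lambda_k(u)$ for all $u\in H^1$. Then $\lambda_k$ is weakly sequentially continuous, and $\lambda_k(u+t)=e^{-t}\lambda_k(u)$.

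\begin{lemma}\label{lem:mono}
If $u,w\in H^1$ and $u\le w$, then $\lambda_k(u)\ge\lambda_k(w)$. The inequality is strict if $w$ is smooth and $u\ne w$.
\end{lemma}

\begin{proof}
In the span of the first $4k$ eigenvectors of $T_u$, choose a unit vector $\xi$ such that $\xi'=e^{(u-w)/2}\xi$ is orthogonal to the first $4k-1$ eigenvectors of $T_w$. By \eqref{eq:change},
\[
\frac1{\lambda_k(u)}\le(T_u\xi,\xi)=(T_w\xi',\xi')\le\frac{\|\xi'\|_2^2}{\lambda_k(w)}\le\frac1{\lambda_k(w)} .
\]
If equality holds throughout, then $\xi'$ is an eigenvector of $T_w$ with eigenvalue $1/\lambda_k(w)$ which vanishes almost everywhere on $\{u<w\}$. For smooth $w$ this set must then have measure zero.
\end{proof}

\begin{lemma}\label{lem:comp}
Let $\gamma>1$ and let $(u,\psi)$ be a non-trivial solution of \eqref{EL}. If $\rho>0$, then $\lambda_k(u)<\lambda_k(u_*)$ for all $k$. If $\rho<0$, then $\lambda_k(u)>\lambda_k(u_*)$ for all $k$.
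\end{lemma}

\begin{proof}
The function $v=u-u_*$ satisfies
\[
-\Delta v+qv=\rho e^u|\psi|^2,\qquad q=2h\int_0^1e^{2u_*+2sv}\dd s,
\]
where $q\ge0$ and $q\not\equiv0$. Testing with the negative part of $v$ if $\rho>0$, and with its positive part if $\rho<0$, we find $\rho v\ge0$. Since $\psi\not\equiv0$, we have $v\not\equiv0$, and Lemma \ref{lem:mono} applies.
\end{proof}

\section{A constraint of finite codimension and the Palais--Smale condition}

In this section and the next, $\rho>0$.

\subsection{The constraint manifold}
Define
\[
N:=\big\{(u,\xi)\in H^1(M)\times L^2(S):\ \|\xi\|_2^2=1,\ \ \rho(T_u\xi,\xi)=1,\ \ u\text{ is balanced if }\gamma=0\big\}.
\]
At a point of $N$, the first two constraints have derivatives $(2,2)$ in the direction $(0,\xi)$ and $(0,1)$ in the direction $(1,0)$. If $\gamma=0$, the derivative of $\int_Mxe^{2u}$ vanishes in both of these directions, and in the directions $(x_j,0)$ it is given by the positive definite matrix $2\int_Mx_ix_je^{2u}$. Hence $N$ is a closed smooth submanifold of finite codimension, and in particular it is complete. The group $\Sp(1)$ acts freely on $N$ through the variable $\xi$.

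A critical point of $F$ on $N$ might have a Lagrange multiplier of the wrong sign. To rule this out we replace $F$ by
\[
E(u):=\min_{t\ge0}F(u+t).
\]
Since $\frac{\dd}{\dd t}F(u+t)=2(KV+e^{2t}B(u))$, the minimum is attained at $t(u)=0$ if $KV+B(u)\ge0$, which always holds for $\gamma\le1$. Otherwise it is attained at $t(u)=\frac12\log(V/B(u))$, and
\[
E(u)=\int_M\big(|\nabla u|^2-2u\big)+V+V\log\frac{B(u)}V .
\]
The two expressions agree to first order where $B(u)=V$. So $E$ is of class $C^1$, and
\begin{equation}\label{eq:dE}
\dd E(u)=\dd F(u+t(u)),\qquad\dd E(u)[1]=2\big(KV+B(u)\big)_+ .
\end{equation}
In particular, if $\gamma>1$ and $\dd E(u)=0$, then $E(u)=c_*$. We regard $E$ as an $\Sp(1)$-invariant function on $N$.

\begin{lemma}\label{lem:natural}
Let $(u,\xi)$ be a critical point of $E|_N$ with $E(u)>c_*$. Then $\mu:=\dd E(u)[1]$ is positive, and $u$ and $\psi:=\sqrt{\mu/(2\rho)}\,e^{-u/2}\xi$ form a smooth non-trivial solution of \eqref{EL} with energy $E(u)$. Distinct orbits of critical points give distinct orbits of solutions.
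\end{lemma}

\begin{proof}
There are multipliers $\mu,\nu\in\R$ and $a\in\R^3$ such that
\begin{align}
&\dd E(u)[v]-\mu\rho(\dd T_u[v]\xi,\xi)-\int_M(a\cdot x)e^{2u}v=0\qquad\text{for all }v\in H^1,\label{eq:mult1}\\
&\mu\rho T_u\xi-\nu\xi=0,\label{eq:mult2}
\end{align}
where the term containing $a$ is present only if $\gamma=0$. Taking $v=1$ and using $\dd T_u[1]=T_u$, we get $\mu=\dd E(u)[1]\ge0$. If $\mu=0$, then $\gamma>1$ by \eqref{eq:dE} and $\dd E(u)=0$ by \eqref{eq:mult1}, contrary to $E(u)>c_*$. Thus $\mu>0$, and $E=F$ near $u$.

Pairing \eqref{eq:mult2} with $\xi$ gives $\nu=\mu$, so $T_u\xi=\rho^{-1}\xi$. By Lemma \ref{lem:T}(b) we have $\D\psi=\rho e^u\psi$, and the middle term in \eqref{eq:mult1} equals $-2\rho\int_Me^u|\psi|^2v$. So $(u,\psi)$ is a weak, hence smooth, solution of \eqref{EL}, with $h$ replaced by $h-\frac12a\cdot x$ if $\gamma=0$. In that case $h$ is constant and Lemma \ref{lem:KW} gives $\int_M|\nabla(a\cdot x)|^2e^{2u}=0$, so $a=0$. The last claim holds because $\xi$ is the $L^2$-normalization of $e^{u/2}\psi$.
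\end{proof}

\subsection{Convergence of Palais--Smale sequences}

\begin{lemma}\label{lem:bounded}
There is a constant $C$ such that
\begin{equation}\label{eq:Ecoer}
E(u)\ge\tfrac14\|\nabla u\|_2^2+\tfrac12B(u)-C\qquad\text{for all }(u,\xi)\in N .
\end{equation}
Moreover, the sublevel sets of $E|_N$ are bounded in $H^1\times L^2$.
\end{lemma}

\begin{proof}
By \eqref{eq:chi} and the boundedness of $G\colon L^{4/3}\to L^4$, we have
\begin{equation}\label{eq:area}
1=\rho(G\chi,\chi)\le C\rho A(u)^{1/2}\qquad\text{on }N.
\end{equation}
For $\gamma=0$, \eqref{eq:Ecoer} follows from \eqref{eq:Aubin} and \eqref{eq:area}. For $\gamma=1$ it is clear. For $\gamma>1$ it follows from \eqref{eq:Fcoer} applied to $u+t(u)$. So $\|\nabla u\|_2$ and $B(u)$ are bounded on a sublevel set. The last two inequalities in \eqref{eq:MT} then bound $\bar u$ from above, while the first one and \eqref{eq:area} bound it from below.
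\end{proof}

\begin{prop}\label{prop:PS}
The functional $E|_N$ satisfies the Palais--Smale condition at every level $c>c_*$.
\end{prop}

\begin{proof}
Let $(u_n,\xi_n)$ be a Palais--Smale sequence at level $c$. There are multipliers $\mu_n,\nu_n,a_n$ such that
\begin{align}
&\dd E(u_n)[v]-\mu_n\rho(\dd T_{u_n}[v]\xi_n,\xi_n)-\int_M(a_n\cdot x)e^{2u_n}v=o(1)\|v\|_{H^1},\label{eq:PS1}\\
&\mu_n\rho T_{u_n}\xi_n-\nu_n\xi_n\to0\quad\text{in }L^2,\label{eq:PS2}
\end{align}
with \eqref{eq:PS1} uniform in $v$. By Lemma \ref{lem:bounded} we may assume that $u_n\rightharpoonup u$ in $H^1$.

Taking $v=1$ shows that $\mu_n\to\mu:=2(KV+B(u))_+$. If $\gamma=0$, take $v=a_n\cdot x$. The matrices $\int_Mx_ix_je^{2u_n}$ converge to a positive definite one, so $|a_n|^2\le C|a_n|$ and $(a_n)$ is bounded. Next take $v=u_n-u$, which tends to zero in $L^{12}$. By Lemma \ref{lem:T}(a) and \eqref{eq:dE}, we obtain $\int_M\langle\nabla u_n,\nabla(u_n-u)\rangle\to0$. Thus $u_n\to u$ in $H^1$, and $E(u)=c$.

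If $\mu=0$, then $\gamma>1$ and \eqref{eq:PS1} gives $\dd E(u)=0$, contradicting $c>c_*$. Hence $\mu>0$. Pairing \eqref{eq:PS2} with $\xi_n$ shows that $\nu_n\to\mu$. Consequently $\xi_n-\rho T_u\xi_n\to0$ in $L^2$. Since $T_u$ is compact, a subsequence of $(\xi_n)$ converges.
\end{proof}

\section{Min-max levels and their growth}

For a space $X$ with a free involution, the Krasnoselskii index $\ind X$ is the least $n$ for which there is a continuous odd map $X\to\R^n\setminus\{0\}$, with $\ind\emptyset=0$. If there is a continuous equivariant map $X\to Y$, then $\ind X\le\ind Y$. By the Borsuk--Ulam theorem, $\ind S^{n-1}=n$. On $N$ we use the involution $(u,\xi)\mapsto(u,-\xi)$, and we set
\[
d_j:=\inf\Big\{\max_XE:\ X\subset N\text{ compact and symmetric},\ \ind X\ge j\Big\},\qquad c_k:=d_{4k}.
\]

We use the Lusternik--Schnirelmann theorem for an invariant $C^1$ functional on a complete Hilbert manifold with a free isometric involution, see \cite[Chapter 7]{Gh} or \cite[Section II.5]{St}: \emph{if $d_j=d_{j+l}=c$ is finite for some $l\ge0$, and the Palais--Smale condition holds at level $c$, then the critical set at level $c$ has index at least $l+1$.}

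Each $\Sp(1)$-orbit in $N$ is a three-sphere with the antipodal involution, so a finite union of orbits has index at most four. If $c_k=c_{k+1}$, the theorem gives index at least five. This proves the following.

\begin{lemma}\label{lem:LS}
If $c_k$ is finite and the Palais--Smale condition holds at that level, then $c_k$ is a critical value. If in addition $c_k=c_{k+1}$, then this level contains infinitely many critical orbits.
\end{lemma}

\subsection{Upper bounds and behavior near the trivial solution}

\begin{lemma}\label{lem:upper}
If $w\in C^\infty(M)$ and $\lambda_k(w)\le\rho$, then $c_k\le F(w)$. In particular every $c_k$ is finite.
\end{lemma}

\begin{proof}
If $\gamma=0$, we may assume that $w$ is balanced, since M\"obius maps preserve $F$ and $\lambda_k$. Let $\Sigma$ be the unit sphere in the span of the first $4k$ eigenvectors of $T_w$. For $\xi\in\Sigma$ put $s(\xi)=-\log\big(\rho(T_w\xi,\xi)\big)\le0$. The set $\{(w+s(\xi),\xi):\xi\in\Sigma\}$ lies in $N$ and has index $4k$. By the definition of $E$, we have $E(w+s(\xi))\le F(w)$. Finally, large constants $w$ are admissible, and $E|_N$ is bounded below by \eqref{eq:Ecoer}.
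\end{proof}

The next lemma does not distinguish between resonant and non-resonant $\rho$.

\begin{lemma}\label{lem:gap}
We have $c_{k_0}>c_*$.
\end{lemma}

\begin{proof}
We may assume that $\gamma>1$. Let $Z$ be the span of the first $4(k_0-1)$ eigenvectors of $T_{u_*}$, and put $\delta=1-\rho/\lambda_{k_0}(u_*)>0$. Unit vectors $\xi\perp Z$ satisfy $\rho(T_{u_*}\xi,\xi)\le1-\delta$. Minimizing sequences of $F$ converge weakly to $u_*$. So by Lemma \ref{lem:T}(a) there is $\varepsilon>0$ such that $F(w)\le c_*+\varepsilon$ implies $\rho\|T_w-T_{u_*}\|<\delta$.

Let $(u,\xi)\in N$ with $E(u)\le c_*+\varepsilon$, and take $w=u+t(u)$. Then $\rho(T_w\xi,\xi)=e^{t(u)}\ge1$, so $\xi$ is not orthogonal to $Z$. Projecting $\xi$ onto $Z$ shows that this sublevel set has index at most $4(k_0-1)$. Hence $c_{k_0}\ge c_*+\varepsilon$.
\end{proof}

\subsection{The index of sets with bounded area}
We begin with a statement on the plane.

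\begin{lemma}\label{lem:plane}
There is an absolute constant $C_0$ such that, for every $L>0$, the set
\[
Y_L:=\big\{f\in W^{1,4/3}(\R^2;\R^4):\ \|f\|_4=1,\ \|\nabla f\|_{4/3}\le L\big\},
\]
with the $L^4$ topology and the involution $f\mapsto-f$, has index at most $C_0L^2$.
\end{lemma}

\begin{proof}
All constants in this proof are absolute. Let $\Max$ be the dyadic maximal operator, which is bounded on $L^p$ for $p>1$. For a dyadic square $Q$ of side $\ell_Q\in2^{\mathbb Z}$, let $f_Q$ be the mean of $f$ over $Q$, and put $b_Q(f)=\ell_Q^{1/2}f_Q\in\R^4$. H\"older's inequality gives
\begin{equation}\label{eq:bQ}
|b_Q(f)|\le\|f\|_4\qquad\text{for all }f\in L^4.
\end{equation}

\emph{Step 1: some coefficient is large.} Let $f\in Y_L$ and $b=\sup_Q|b_Q(f)|$. If $Q'$ is a child of $Q$, Poincar\'e's inequality gives $|f_{Q'}-f_Q|\le C\ell_Q^{-1}\int_Q|\nabla f|$. Sum this over the dyadic squares shrinking to a point $x$. For almost every $x$ and all $\ell\in2^{\mathbb Z}$ we get
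\[
|f(x)|\le b\,\ell^{-1/2}+C\ell\,\Max|\nabla f|(x).
\]
Optimizing in $\ell$ yields $|f|\le Cb^{2/3}(\Max|\nabla f|)^{1/3}$. Taking fourth powers and integrating, we find $1\le Cb^{8/3}L^{4/3}$. Therefore $b\ge2\tau$, where $\tau:=\kappa L^{-1/2}$ and $\kappa>0$ is absolute.

\emph{Step 2: few coefficients are large.} For $t>0$ let $\mathcal Q_t(f)=\{Q:|b_Q(f)|>t\}$. If $x\in Q\in\mathcal Q_t(f)$, then $\ell_Q^{-2}\le t^{-4}(\Max|f|(x))^4$. For fixed $x$ the numbers $\ell_Q^{-2}$ are distinct powers of four, so
\[
\sum_{Q\in\mathcal Q_t(f)}\ell_Q^{-2}\mathbf 1_Q\le\tfrac43\,t^{-4}(\Max|f|)^4 .
\]
Integration gives $\#\mathcal Q_t(f)\le Ct^{-4}$.

\emph{Step 3: an odd map.} Fix an enumeration of the dyadic squares. List the real components of the vectors $(|b_Q(f)|-\tau)_+\,b_Q(f)$ as a sequence $s_1(f),s_2(f),\dots$ Each $s_i$ is odd and continuous. By Steps 1 and 2 there is an integer $n\le C\tau^{-4}$ such that, for every $f\in Y_L$, at least one and at most $n$ of the $s_i(f)$ are non-zero. Define
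\[
\Psi(f):=\Big(\sum_{i\ge1}i^{\,p}s_i(f)\Big)_{p=0,\dots,n-1}\in\R^n .
\]
If $\|f'-f\|_4<\tau/2$, then by \eqref{eq:bQ} only squares in the finite set $\mathcal Q_{\tau/2}(f)$ contribute to $\Psi(f')$. So $\Psi$ is continuous. It is odd, and it does not vanish because Vandermonde matrices with distinct nodes are invertible. Thus $\ind Y_L\le n\le C_0L^2$.
\end{proof}

\begin{prop}\label{prop:index}
There are an absolute constant $C_1$ and a constant $C_M$, depending only on $(M,g)$, such that for every $\Lambda>0$
\[
\ind\{(u,\xi)\in N:A(u)\le\Lambda\}\le C_1\rho^2\Lambda+C_M .
\]
\end{prop}

\begin{proof}
For $(u,\xi)$ in this set let $\chi=e^{u/2}\Pi_u\xi$ and $\phi=G\chi$. The spinor $\phi\in W^{1,3/2}$ depends continuously on $(u,\xi)$ and is odd in $\xi$. By \eqref{eq:chi}, we have $1=\rho(\phi,\chi)\le\rho\Lambda^{1/4}\|\phi\|_4$. Hence $\phi\neq0$ and
\begin{equation}\label{eq:reverse}
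\|\D\phi\|_{4/3}\le\Lambda^{1/4}\le\rho\Lambda^{1/2}\|\phi\|_4 .
\end{equation}

Cover $M$ by the open stars $U_\alpha$ of the vertices of a fine triangulation. Each point lies in at most three stars, and each star lies in a disc with an isothermal coordinate $z_\alpha$, in which $g=e^{2w_\alpha}|\dd z_\alpha|^2$. After translations, we may assume that the coordinate images of these discs in $\R^2$ are disjoint. Choose $0\le\eta_\alpha\in C_c^\infty(U_\alpha)$ with $\sum_\alpha\eta_\alpha^4=1$. Define $f\colon\R^2\to\R^4$ to be $e^{w_\alpha/2}\eta_\alpha\phi$ on the image of $U_\alpha$, in the Euclidean trivialization of the spinor bundle, and zero elsewhere.

Let $\D_0$ be the Euclidean Dirac operator. By \eqref{eq:conf},
\[
\|f\|_4=\|\phi\|_4,\qquad
\|\D_0f\|_{4/3}=\Big(\sum_\alpha\|\D(\eta_\alpha\phi)\|_{4/3}^{4/3}\Big)^{3/4}\le3\|\D\phi\|_{4/3}+C_M'\|\phi\|_4 .
\]
The Calder\'on--Zygmund inequality gives $\|\nabla f\|_{4/3}\le C\|\D_0f\|_{4/3}$ with $C$ absolute. By \eqref{eq:reverse}, $(u,\xi)\mapsto f/\|f\|_4$ is therefore a continuous odd map into $Y_L$, with $L=C(3\rho\Lambda^{1/2}+C_M')$. Now apply Lemma \ref{lem:plane}.
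\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
The area is bounded on each sublevel set of $E|_N$, by Lemma \ref{lem:bounded}. So each sublevel set has finite index by Proposition \ref{prop:index}, and $c_k\to\infty$. The sequence is non-decreasing by definition. For $k\ge k_0$ we have $c_*<c_k<\infty$, by Lemmas \ref{lem:upper} and \ref{lem:gap}. Proposition \ref{prop:PS} and Lemma \ref{lem:LS} provide critical points at these levels in pairwise distinct orbits, and Lemma \ref{lem:natural} turns them into solutions. This proves the existence statement and (i).

The inequality in (ii) is Lemma \ref{lem:upper}. Let $(u,\psi)$ be any non-trivial solution. Then $\rho=\lambda_j(u)$ for some $j$, and $j\ge k_0$. Indeed, this is clear if $\gamma\le1$, and for $\gamma>1$ Lemma \ref{lem:comp} gives $\rho<\lambda_j(u_*)$. Hence $\lambda_{k_0}(u)\le\rho$, and
\[
c_{k_0}\le\inf\{F(w):w\in C^\infty(M),\ \lambda_{k_0}(w)\le\rho\}\le F(u).
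\]
Both inequalities become equalities for $u=u_{k_0}$. This proves (ii).

For (iii), fix a smooth $w$ and apply Lemma \ref{lem:upper} to $w+\log(\lambda_k(w)/\rho)$. With \eqref{eq:weyl} this gives
\[
c_k\le\frac{\lambda_k(w)^2}{\rho^2}B(w)+O(\log k),\qquad\text{so}\qquad\limsup_{k\to\infty}\frac{\rho^2c_k}{k}\le8\pi\frac{B(w)}{A(w)} .
\]
Letting $e^{2w}$ concentrate at a minimum point of $h$ yields the upper bound. For the lower bound we may assume that $\min h>0$. The set $\{E\le c_k+1\}\subset N$ has index at least $4k$. On it $A(u)\min h\le B(u)\le2c_k+C$, by \eqref{eq:Ecoer}. Proposition \ref{prop:index} now gives
\[
4k\le C_1\rho^2\,\frac{2c_k+C}{\min h}+C_M ,
\]
and (iii) follows with $\theta=2/C_1$. \qed

\section{Negative coupling and sign-changing coefficients}

\subsection{Proof of Theorem \ref{thm:neg}}
Write $\sigma=-\rho>0$. Suppose that $(u,\psi)$ is a non-trivial solution. Integrating the first equation gives $B(u)+KV+\sigma\int_Me^u|\psi|^2=0$, so $\gamma>1$. Since the spectrum is symmetric, $\sigma=\lambda_j(u)$ for some $j$. Lemma \ref{lem:comp} then gives $\sigma>\lambda_1(u_*)$.

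Conversely, let $\gamma>1$ and $\sigma>\lambda_1(u_*)$. Choose $k\ge1$ with $\lambda_k(u_*)<\sigma\le\lambda_{k+1}(u_*)$. The set
\[
\mathcal A:=\{u\in H^1(M):\lambda_k(u)\ge\sigma\}
\]
is non-empty and weakly sequentially closed. As $F$ is coercive and weakly lower semicontinuous, it has a minimizer $u$ on $\mathcal A$. Since $u_*\notin\mathcal A$, we have $\dd F(u)\ne0$, and hence $\lambda_k(u)=\sigma$.

We first show that there is a spectral gap at $u$. By Lemma \ref{lem:mono}, the function $\min(u,u_*)$ belongs to $\mathcal A$. The identity
\[
F(u_*+v)-F(u_*)=\int_M\Big(|\nabla v|^2+he^{2u_*}\big(e^{2v}-1-2v\big)\Big)
\]
shows that $F(\min(u,u_*))<F(u)$ unless $u\le u_*$. So $u\le u_*$, and the strict part of Lemma \ref{lem:mono} gives
\[
\lambda_{k+1}(u)>\lambda_{k+1}(u_*)\ge\sigma .
\]
Put $\delta=\sigma^{-1}-\lambda_{k+1}(u)^{-1}>0$. Let $\xi$ be the $4k$-th eigenvector of $T_u$, and let $W$ be the orthogonal complement of the first $4k$ eigenvectors.

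Take $v\in H^1$ with $\varepsilon:=-\sigma^{-1}\int_Mv|\xi|^2>0$. For $s\in\R$, $\eta\in W$ and small $t>0$, Taylor's formula and \eqref{eq:dT} give
\[
\big((T_{u+tv}-\sigma^{-1})(s\xi+\eta),s\xi+\eta\big)
\le-\varepsilon ts^2-\delta\|\eta\|_2^2+C\big(t|s|\|\eta\|_2+t\|\eta\|_2^2+t^2s^2\big).
\]
We have $Ct|s|\|\eta\|_2\le\frac\delta2\|\eta\|_2^2+C't^2s^2$. So for small $t$ the right-hand side is non-positive for all $s$ and $\eta$. The space $\R\xi\oplus W$ has codimension $4k-1$, and the min-max principle for eigenvalues yields $u+tv\in\mathcal A$.

It follows that $\dd F(u)[v]\ge0$ whenever $\int_Mv|\xi|^2<0$. Hence there is $\mu\ge0$ such that $\dd F(u)[v]=-\mu\int_Mv|\xi|^2$ for all $v$, and $\mu>0$ because $\dd F(u)\neq0$. Set $\psi=\sqrt{\mu/(2\sigma)}\,e^{-u/2}\,\omega\cdot\xi$. Using Lemma \ref{lem:T}(b), we obtain
\[
\D\psi=-\sigma e^u\psi,\qquad-\Delta u+K+he^{2u}=-\sigma e^u|\psi|^2 .
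\]
This is \eqref{EL}, and $\psi\not\equiv0$. \qed

\subsection{Proof of Theorem \ref{thm:torus}}
Here $K=0$, $\rho>0$, and \eqref{H} is not assumed. If $(u,\psi)$ is a non-trivial solution, multiplying the first equation by $e^{-2u}$ and integrating gives
\[
\int_Mh=\int_M\big(2e^{-2u}|\nabla u|^2+\rho e^{-u}|\psi|^2\big)>0 .
\]

Now suppose that $\int_Mh>0$. The quotient $B/A$ is continuous on $H^1$, invariant under adding constants, and positive at $0$. By Poincar\'e's inequality there are $r,\varepsilon>0$ such that $B(u)\ge\varepsilon A(u)$ whenever $\|\nabla u\|_2^2\le r$. For such $u$,
\begin{equation}\label{eq:local}
F(u)\ge\|\nabla u\|_2^2+\varepsilon A(u),\qquad\dd F(u)[1]\ge2\varepsilon A(u).
\end{equation}
Let $\beta$ be smooth and non-decreasing, with $\beta(s)=s$ for $s\le r/2$ and $\beta$ constant on $[3r/4,\infty)$. Define $\widetilde E(u)=\beta(F(u))$ if $\|\nabla u\|_2^2\le r$, and $\widetilde E(u)=\beta(r)$ otherwise. By \eqref{eq:local}, $\widetilde E$ is smooth and non-negative. On the open set $\{\widetilde E<r/2\}$ it equals $F$, and \eqref{eq:local} holds there.

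The manifold $N$ does not depend on $h$. By \eqref{eq:local}, both $\|\nabla u\|_2$ and $A(u)\ge Ve^{2\bar u}$ are bounded on $N\cap\{\widetilde E<r/2\}$. Together with \eqref{eq:area} and the first inequality in \eqref{eq:MT}, this shows that the set is bounded. By \eqref{eq:local} and \eqref{eq:area}, the quantity $\dd F(u)[1]$, which determines the multiplier $\mu$, has a positive lower bound on it. Boundedness and the positivity of $\mu$ are all that the proofs of Lemma \ref{lem:natural} and Proposition \ref{prop:PS} require of $h$ on the torus. Both results therefore hold for $\widetilde E$ at levels below $r/2$.

Let $\tilde c_k$ be the min-max levels of $\widetilde E$. The test set in Lemma \ref{lem:upper}, built from the constant $w=\log(\lambda_k(0)/\rho)$, has constant scalar components not exceeding $w$. Hence
\[
\tilde c_1\le\dots\le\tilde c_k\le\beta\Big(\frac{\lambda_k(0)^2}{\rho^2}\int_Mh\Big)<\frac r2
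\qquad\text{if}\quad\rho>\Big(\frac2r\int_Mh\Big)^{1/2}\lambda_k(0).
\]
Lemma \ref{lem:LS}, applied to $\widetilde E$, gives $k$ distinct orbits of non-trivial solutions. \qed

\end{document}
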